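\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{algo}[proposition]{Algorithm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sx}{\mathcal S}
\newcommand{\Lp}[1]{\mathbf L^{#1}}
\newcommand{\Hs}[1]{\mathbf H^{#1}}
\newcommand{\Ck}[1]{\mathbf C^{#1}}
\newcommand{\Cc}[1]{\mathbf C_c^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dx}{{\Delta x}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\phi}{\varphi}
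\renewcommand{\epsilon}{\varepsilon}

\title{Global existence for a one-dimensional multi-lithology\\
stratigraphic model with distinct diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the multi-lithology diffusion model for sedimentary basins has global weak solutions in one horizontal dimension, for any number of lithologies, arbitrary positive diffusion coefficients and large data. The existing theory requires equal coefficients, so that the topography solves the heat equation and the sediments are not sorted. Our solutions are limits of an implicit upwind finite volume scheme. The surface composition obeys no evolution equation, and its oscillations in time are stored in the basin as thin layers, which may later be eroded. We show that erosion cuts these layers transversally, and we deduce that the surface composition converges strongly.
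\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 35M33, 35Q86, 65M08, 65M12

\section{Introduction}
\label{sec:intro}

We study the initial-boundary value problem for the following model of erosion, transport and deposition of a mixture of $L$ lithologies:
\begin{equation}
\label{eq:model}
\left\{
\begin{array}{l@{\qquad}l}
u_\ell\,\partial_t h=\partial_x(k_\ell\,c_\ell\,\partial_x h),\quad \sum_{\ell=1}^L c_\ell=1,
& (t,x)\in Q,\\[2pt]
\partial_t v_\ell+\partial_t h\,\partial_\xi v_\ell=0,\quad v_\ell(t,x,0)=u_\ell(t,x),
& (t,x)\in Q,\ \xi>0,\\[2pt]
u_\ell=c_\ell & \mbox{where }\partial_t h>0,
\end{array}
\right.
\end{equation}
for $\ell=1,\dots,L$, with $\Omega=\,]0,1[$, $Q=\,]0,T[\,\times\Omega$ and $T>0$ arbitrary. The unknown $h$ is the height of the sediments, $c_\ell$ is the fraction of lithology $\ell$ in the material moving along the surface, and $v_\ell$ is its fraction at depth $\xi$. Each lithology moves downhill with its own diffusion coefficient $k_\ell>0$. Where the surface rises, the new layer has the composition $c$. Where it falls, it releases the material buried there.

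Models of this kind go back to Riven\ae s~\cite{Rivenaes} and to Granjeon and Joseph~\cite{GJ}, and they are used in industrial basin simulation, see~\cite{EGGMT,Peton}. The differences between the $k_\ell$ are what sorts the sediments: the less mobile ones settle near the source, and the others travel further.

The analysis of~\eqref{eq:model} is due to Eymard, Gallou\"et, Gervais and Masson~\cite{EGGM}, and to Gervais and Masson~\cite{GM}. They prove existence, uniqueness and convergence of a finite volume scheme, also in two horizontal dimensions, under the assumption $k_1=\dots=k_L$. In that case $h$ solves the heat equation, and the remaining problem is linear. The related works on limited erosion rates, such as~\cite{AGLV}, concern a single lithology. To our knowledge, existence for~\eqref{eq:model} with distinct coefficients has remained open, even for two lithologies in one dimension. Unequal mobilities were recently treated in~\cite{Elbar} for a one-dimensional cross-diffusion system, where, however, each density obeys an evolution equation and there is no memory.

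Here we solve the one-dimensional existence problem, with no restriction on $L$, on the coefficients or on the size of the data. Dividing the first equation in~\eqref{eq:model} by $k_\ell$ and summing gives
\begin{equation}
\label{eq:nondiv}
a(u)\,\partial_t h=\partial_{xx}h,\qquad a(u)=\sum_{\ell=1}^L \frac{u_\ell}{k_\ell}.
\end{equation}
This harmonic averaging of the coefficients is known in the applied literature, see for instance~\cite{Tetzlaff}. It yields good bounds on $h$, but none on $c$. The deposition rate $c\,\partial_{xx}h/a(c)$ is nonlinear in $c$, and no equation contains $\partial_t c$. Fast oscillations of $c$ in time produce thin layers, whose later erosion could produce new oscillations. The number of such cycles is not bounded a priori.

We break this cycle in three steps. First, an interaction functional in the spirit of Glimm~\cite{Glimm} and Bony~\cite{Bony} shows that erosion and deposition do not mix at small scales. Second, by~\eqref{eq:nondiv} the surface is convex where it rises and concave where it falls, and so erosion cuts almost every deposited layer transversally. Third, we double the time variable, as is done for a different purpose in~\cite{Kruzkov}, and consider the amount of material deposited at time $s$ and eroded at time $t$. The energy dissipated by this erosion is a weighted $\Lp2$ norm, squared, of the resulting kernel in $(s,t)$. The kernel therefore converges strongly, and it averages out the oscillations stored in the layers.

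Our result has three limits. It does not cover two horizontal dimensions, see Remark~\ref{rem:2d}. We do not prove uniqueness. Finally, the scheme is shown to converge on meshes with $\dx/\dt\to0$. This last condition does not affect the existence theorem.

Section~\ref{sec:main} contains the assumptions and the statements. The scheme and the discrete estimates are in Section~\ref{sec:approx}. Section~\ref{sec:comp} is the compactness argument, and in Section~\ref{sec:exist} we pass to the limit. Two lemmas from measure theory are deferred to the Appendix.

\section{Main results}
\label{sec:main}

We write $r^\pm=\max\{\pm r,0\}$. On $\R^L$ we use the norm $|c|=\sum_\ell|c_\ell|$, and we set
\[
\Sx=\{c\in\R^L\colon c_\ell\ge0,\ |c|=1\},\qquad K=\operatorname{diag}(k_1,\dots,k_L),\qquad f(c)=\frac{K^{-1}c}{a(c)}.
\]
The map $f$ sends $\Sx$ to $\Sx$. The map $a$ is linear, and on $\Sx$ it takes values between $a_*=1/\max k_\ell$ and $a^*=1/\min k_\ell$.

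As in~\cite{EGGM,GM}, we prescribe the initial values $h_o$ and $v_o$, the slope $g_i(t)$ at each end point $i\in\{0,1\}$, and the composition $\tilde c_i(t)$ of the incoming material. A time $t$ is an \emph{inflow time} at $0$ if $g_0(t)<0$, and at $1$ if $g_1(t)>0$. The hypotheses are:
\begin{itemize}
\item[$\boldsymbol{(I)}$] $h_o$ is Lipschitz continuous, $h_o'\in\BV(\Omega)$ and $v_o\in\Lp\infty(\Omega\times\R^+;\Sx)$.
\item[$\boldsymbol{(B)}$] $g_0,g_1\in\BV(]0,T[)$ and $\tilde c_0,\tilde c_1\in\Lp\infty(]0,T[;\Sx)$.
\end{itemize}
We denote
\begin{equation}
\label{eq:const}
M=\max\{\norm{h_o'}_{\Lp\infty},\norm{g_0}_{\Lp\infty},\norm{g_1}_{\Lp\infty}\},\qquad
\Lambda=\tv(h_o')+\tv(g_0)+\tv(g_1)+4M.
\end{equation}
The next definition follows~\cite{EGGM,GM}, except that we keep the trace $u$ among the unknowns.

\begin{definition}
\label{def:sol}
A weak solution to~\eqref{eq:model} consists of $h\in\Ck0(\overline Q)$ with $\partial_th,\partial_{xx}h\in\Lp2(Q)$, of $c,u\in\Lp\infty(Q;\Sx)$ and of $v\in\Lp\infty(Q\times\R^+;\Sx)$, such that:
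\begin{enumerate}[label={\rm(\roman*)}]
\item $h(0,\cdot)=h_o$, and $\partial_xh(t,i)=g_i(t)$ for $i=0,1$ and a.e.~$t$;
\item $q=c\,\partial_xh$ belongs to $\Lp2(0,T;\Hs1(\Omega;\R^L))$, $u\,\partial_th=K\partial_xq$ a.e.~in $Q$, and $q(t,i)=\tilde c_i(t)\,g_i(t)$ for a.e.~inflow time at $i$;
\item $u=c$ a.e.~on $\{\partial_th>0\}$;
\item for all $\phi\in\Cc1([0,T[\,\times\Omega\times\R)$,
\[
\int_Q\int_0^\infty v\,(\partial_t\phi+\partial_th\,\partial_\xi\phi)
+\int_\Omega\int_0^\infty v_o\,\phi(0,x,\xi)
+\int_Q u\,\partial_th\,\phi(t,x,0)=0.
\]
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main}
Let $L\ge1$, $k_1,\dots,k_L>0$ and $T>0$. Under $\boldsymbol{(I)}$ and $\boldsymbol{(B)}$, problem~\eqref{eq:model} has a weak solution. For a.e.~$t\in\,]0,T[$ it satisfies
\[
\norm{\partial_xh(t)}_{\Lp\infty}\le M,\qquad
\norm{\partial_{xx}h(t)}_{\Lp1}\le\Lambda,\qquad
\norm{\partial_th(t)}_{\Lp1}\le\Lambda\max_\ell k_\ell.
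\]
\end{theorem}

It is obtained together with the convergence of the scheme.

\begin{theorem}
\label{thm:conv}
Under the same hypotheses, Algorithm~\ref{alg} has a solution on every mesh. Consider any sequence of such solutions with $\dt\to0$ and $\dx/\dt\to0$. Along a subsequence, their interpolants converge to a weak solution, in the following sense:
\begin{itemize}
\item $h_\Delta\to h$ uniformly on $\overline Q$;
\item $q_\Delta(t,\cdot)\to (c\,\partial_xh)(t,\cdot)$ uniformly on $\overline\Omega$, for a.e.~$t$;
\item $c_\Delta\to c$ a.e.~on $\{\partial_xh\ne0\}$;
\item $U_\Delta(t,x,z)\wto v(t,x,h-z)\,\mathbf 1_{\{z<h\}}$ weakly$*$ in $\Lp\infty(Q\times\R)$.
\end{itemize}
\end{theorem}

From now on $\boldsymbol{(I)}$ and $\boldsymbol{(B)}$ are in force, and $C$ denotes constants that do not depend on the mesh.

\section{Approximate solutions}
\label{sec:approx}

Fix integers $J\ge2$ and $N\ge1$, and set
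\[
\dx=1/J,\qquad \Omega_j=[(j-1)\dx,j\dx[\,,\qquad \dt=T/N,\qquad t^n=n\dt.
\]
The index $j+1/2$ refers to the interface $j\dx$. Extend $v_o$ to $\xi\le0$ by a fixed element of $\Sx$, choose a Borel representative with values in $\Sx$, and let $U_o(x,z)=v_o(x,h_o(x)-z)$. This is the initial composition at height $z$. The discrete initial data are
\[
h_j^0=h_o\big((j-\tfrac12)\dx\big),\qquad
U_j^0(z)=\frac1\dx\int_{\Omega_j}v_o(x,h_j^0-z)\dd x .
\]
By the continuity of translations, $\sum_j\mathbf 1_{\Omega_j}U_j^0\to U_o$ in $\Lp1_{\rm loc}(\overline\Omega\times\R)$ as $\dx\to0$. For $n\ge1$, let $g_0^n$, $g_1^n$, $c_0^n$, $c_{J+1}^n$ be the averages of $g_0$, $g_1$, $\tilde c_0$, $\tilde c_1$ over $]t^{n-1},t^n]$, and put $g_i^0=g_i^1$. The discrete slopes are
\[
p_{1/2}^n=g_0^n,\qquad p^n_{j+1/2}=\frac{h^n_{j+1}-h^n_j}{\dx}\quad(1\le j<J),\qquad p^n_{J+1/2}=g_1^n .
\]
We use the implicit upwind scheme of~\cite{EGGM}, with the coefficients $k_\ell$ restored, see also~\cite{EGGMT}.

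\begin{algo}
\label{alg}
For $n=1,\dots,N$, find $h_j^n\in\R$ and $c_j^n\in\Sx$, $j=1,\dots,J$, such that
\begin{align}
\label{eq:col}
U_j^n(z)&=\begin{cases}U_j^{n-1}(z)&\mbox{if }z<h_j^{n-1},\\ c_j^n&\mbox{if }z\ge h_j^{n-1},\end{cases}\\
\label{eq:flux}
q^n_{j+1/2}&=c^n_{j+1}\,(p^n_{j+1/2})^+-c^n_j\,(p^n_{j+1/2})^-\qquad(0\le j\le J),\\
\label{eq:scheme}
\int_{h_j^{n-1}}^{h_j^n}U_j^n(z)\dd z&=\frac{\dt}{\dx}\,K\big(q^n_{j+1/2}-q^n_{j-1/2}\big).
\end{align}
\end{algo}

Set
\[
w_j^n=\frac{h_j^n-h_j^{n-1}}{\dt},\qquad D_j^n=\frac{p^n_{j+1/2}-p^n_{j-1/2}}{\dx}.
\]
Let $u_j^n\in\Sx$ be equal to $c_j^n$ if $w_j^n\ge0$, and to the average of $U_j^n$ over $[h_j^n,h_j^{n-1}]$ otherwise. The left hand side of~\eqref{eq:scheme} is then $\dt\,u_j^nw_j^n$. Since the components of $q^n_{j+1/2}$ add up to $p^n_{j+1/2}$,
\begin{equation}
\label{eq:aw}
a(u_j^n)\,w_j^n=D_j^n .
\end{equation}
In particular, $w_j^n$ and $D_j^n$ have the same sign. We identify vectors of $\R^J$ with step functions on $\Omega$, and write $\norm{\cdot}_r$ and $\langle\cdot,\cdot\rangle$ for the norm of $\Lp r(\Omega)$ and the scalar product of $\Lp2(\Omega)$.

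\subsection{Solvability and positivity}

\begin{lemma}{\bf(Solvability)}
\label{lem:solv}
Algorithm~\ref{alg} has a solution.
\end{lemma}

\begin{proof}
Assume that step $n-1$ is done. Given $c=(c_j)\in\Sx^J$, define $U_j^n$ by~\eqref{eq:col} with $c_j^n=c_j$, and consider the system
\[
\int_{h_j^{n-1}}^{h_j^n}a(U_j^n(z))\dd z-\dt\,D_j^n=0,\qquad j=1,\dots,J.
\]
Its left hand side is continuous in $(h^n,c)$ and strongly monotone in $h^n$, with constant $a_*$. Hence it has a unique solution $h^n$, which depends continuously on $c$. Define $q^n$ by~\eqref{eq:flux}, and let
\[
r_j(c)=K^{-1}\int_{h_j^{n-1}}^{h_j^n}U_j^n(z)\dd z-\frac\dt\dx\big(q^n_{j+1/2}-q^n_{j-1/2}\big)\in\R^L .
\]
The components of $r_j(c)$ add up to zero. If $c_{j,\ell}=0$, the $\ell$-th component of the integral is non positive and $q^n_{j+1/2,\ell}\ge0\ge q^n_{j-1/2,\ell}$, so that $r_{j,\ell}(c)\le0$.

By Brouwer's theorem, there is $c$ which coincides with the Euclidean projection of $c-r(c)$ on $\Sx^J$. Thus $r_j(c)\cdot(c'-c_j)\ge0$ for all $c'\in\Sx$. This means that $r_{j,\ell}(c)=\min_{\ell'}r_{j,\ell'}(c)\le0$ whenever $c_{j,\ell}>0$. All the components of $r_j(c)$ are therefore non positive, and so they vanish.
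\end{proof}

\subsection{$\Lp\infty$ bound}

\begin{lemma}{\bf($\Lp\infty$ bound on the slope)}
\label{lem:linf}
For all $j$ and $n$, $|p^n_{j+1/2}|\le M$.
\end{lemma}

\begin{proof}
The bound holds for $n=0$ and at the end points. If $p^n$ attains its maximum at an interior interface $j+1/2$, then $D_j^n\ge0\ge D_{j+1}^n$. Hence $w_j^n\ge0\ge w_{j+1}^n$ and $p^n_{j+1/2}\le p^{n-1}_{j+1/2}$. The minimum is treated in the same way.
\end{proof}

\subsection{$\BV$ bound}

Extend each $\phi\in\R^J$ to a $2J$-periodic sequence with $\phi_{1-j}=\phi_j$, and let
\[
(A\phi)_j=(\phi_{j+1}-2\phi_j+\phi_{j-1})/\dx^2
\]
be the discrete Neumann Laplacian. Then
\begin{equation}
\label{eq:D}
D^n-D^{n-1}=\dt\,Aw^n+F^n,
\end{equation}
where $F_1^n=(g_0^{n-1}-g_0^n)/\dx$, $F_J^n=(g_1^n-g_1^{n-1})/\dx$ and the other entries of $F^n$ vanish. By~\eqref{eq:const}, $\norm{D^0}_1+\sum_n\norm{F^n}_1\le\Lambda$. Define $R^n_\pm$ through
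\begin{equation}
\label{eq:R}
(D^n)^\pm-(D^{n-1})^\pm=\dt\,A\big((w^n)^\pm\big)+R^n_\pm .
\end{equation}

\begin{lemma}{\bf($\BV$ bound on the slope)}
\label{lem:bv}
We have
\[
\max_{0\le n\le N}\norm{D^n}_1\le\Lambda,\qquad
\sum_{n=1}^N\norm{R^n_\pm}_1\le2\Lambda,\qquad
\sum_{n=1}^N\norm{(D^{n-1})^+\mathbf 1_{\{w^n\le0\}}}_1\le2\Lambda .
\]
\end{lemma}

\begin{proof}
This is a discrete form of Kato's inequality. Where $w^n>0$ we have $(D^n)^+=D^n$ and $Aw^n\le A((w^n)^+)$, so $R^n_+\le|F^n|$ by~\eqref{eq:D}. Where $w^n\le0$ we have $(D^n)^+=0$ and $A((w^n)^+)\ge0$, so $R^n_+\le-(D^{n-1})^+$. The symmetric statements hold for $R^n_-$. In particular $R_+^n+R_-^n\le|F^n|$, and the integral of~\eqref{eq:R} over $\Omega$ gives $\norm{D^n}_1\le\norm{D^{n-1}}_1+\norm{F^n}_1$. Moreover,
\[
\sum_n\norm{R^n_\pm}_1=2\sum_n\norm{(R^n_\pm)^+}_1-\sum_n\int_\Omega R^n_\pm\le2\sum_n\norm{F^n}_1+\norm{D^0}_1\le2\Lambda .
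\]
The third estimate follows, because $(D^{n-1})^+\le|R^n_+|$ where $w^n\le0$.
\end{proof}

\subsection{Bounds on the time derivative}

\begin{lemma}{\bf($\Lp2$ and $\Lp\infty$ bounds)}
\label{lem:l2}
We have $\sum_n\dt\norm{w^n}_2^2\le C$ and $\norm{w^n}_\infty\le C/\sqrt\dt$.
\end{lemma}

\begin{proof}
Let $\beta^n_{j+1/2}=p^n_{j+1/2}-(1-j\dx)g_0^n-j\dx\,g_1^n$, which vanishes for $j=0,J$ and is bounded by $2M$. Put $\mathcal E^n=\frac12\dx\sum_j(\beta^n_{j+1/2})^2$. Summing by parts,
\begin{align*}
\dt\,\langle w^n,D^n-g_1^n+g_0^n\rangle
&=-\dx\sum_{j=1}^{J-1}\beta^n_{j+1/2}\big(p^n_{j+1/2}-p^{n-1}_{j+1/2}\big)\\
&\le\mathcal E^{n-1}-\mathcal E^n+2M\big(|g_0^n-g_0^{n-1}|+|g_1^n-g_1^{n-1}|\big).
\end{align*}
Since $\langle w^n,D^n\rangle\ge a_*\norm{w^n}_2^2$ and $\norm{w^n}_1\le\Lambda/a_*$, the sum over $n$ gives the first bound.

Next, multiply~\eqref{eq:D} by $w^n$. With $b^2=-\langle Aw^n,w^n\rangle$, $b\ge0$, we get $a_*\norm{w^n}_2^2+\dt\,b^2\le2\Lambda\norm{w^n}_\infty$. Here $b$ is the $\Lp2$ norm of the discrete gradient of $w^n$, so that
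\[
\norm{w^n}_\infty^2\le\norm{w^n}_2^2+2b\norm{w^n}_2\le\frac C{\sqrt\dt}\big(a_*\norm{w^n}_2^2+\dt\,b^2\big)\le\frac C{\sqrt\dt}\norm{w^n}_\infty .\qedhere
\]
\end{proof}

\subsection{Interaction estimate}

For $1\le m<J$, let $(G_m\phi)_j=\frac1{2m+1}\sum_{|i|\le m}\phi_{j+i}$. The next estimate says that deposition and erosion seldom occur close to each other.

\begin{lemma}{\bf(Interaction estimate)}
\label{lem:inter}
For $1\le m<J$,
\[
\sum_{n=1}^N\dt\,\big\langle(w^n)^+,G_m(D^n)^-\big\rangle\le C\big(m\dx+\sqrt\dt\big).
\]
\end{lemma}

\begin{proof}
Define
\[
(P\phi)_j=\dx^2\sum_{|i|\le m}\frac{(m-|i|)(m-|i|+1)}{2(2m+1)}\,\phi_{j+i}.
\]
The operators $P$ and $G_m$ are symmetric and preserve positivity, and $\norm{P\phi}_\infty\le m\dx\norm\phi_1$. Taking second differences of the coefficients gives $PA=G_m-\mathrm{Id}$. Set $\mathcal I^n=\langle P(D^n)^+,(D^n)^-\rangle$, so that $0\le\mathcal I^n\le\Lambda^2m\dx$. By~\eqref{eq:R},
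\begin{align*}
\mathcal I^n-\mathcal I^{n-1}={}&\dt\,\big\langle(G_m-\mathrm{Id})(w^n)^+,(D^n)^-\big\rangle
+\dt\,\big\langle(D^{n-1})^+,(G_m-\mathrm{Id})(w^n)^-\big\rangle\\
&+\big\langle PR^n_+,(D^n)^-\big\rangle+\big\langle(D^{n-1})^+,PR^n_-\big\rangle .
\end{align*}
Since $(w^n)^+(D^n)^-=0$ and $G_m(w^n)^-\ge0$, we obtain
\begin{align*}
\dt\,\big\langle(w^n)^+,G_m(D^n)^-\big\rangle\le{}&\mathcal I^n-\mathcal I^{n-1}+\Lambda\,m\dx\big(\norm{R^n_+}_1+\norm{R^n_-}_1\big)\\
&+\dt\norm{w^n}_\infty\norm{(D^{n-1})^+\mathbf 1_{\{w^n\le0\}}}_1 .
\end{align*}
Sum over $n$ and apply Lemmas~\ref{lem:bv} and~\ref{lem:l2}.
\end{proof}

\section{Compactness}
\label{sec:comp}

Fix a sequence of discrete solutions with $\dt\to0$ and $\dx/\dt\to0$. Limits are taken along this sequence, and subsequences are not relabelled.

Let $w_\Delta,D_\Delta,c_\Delta,u_\Delta$ be equal to $w_j^n,D_j^n,c_j^n,u_j^n$ on $]t^{n-1},t^n]\times\Omega_j$. Let $p^n(x)$ and $q^n(x)$ be the continuous piecewise affine interpolants of the interface values, and set $p_\Delta=p^n$, $q_\Delta=q^n$ on $]t^{n-1},t^n]$. The eroded material is $e_\Delta=u_\Delta w_\Delta^-$. The scheme reads
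\begin{equation}
\label{eq:cont}
\partial_xp_\Delta=D_\Delta=a(u_\Delta)w_\Delta,\qquad
\partial_xq_\Delta=K^{-1}u_\Delta w_\Delta=f(c_\Delta)D_\Delta^+-K^{-1}e_\Delta ,
\end{equation}
and thus $|\partial_xq_\Delta|=|D_\Delta|$. Finally, let $h_\Delta$ be affine in $t$ on each time step, with $h_\Delta(t^n,x)=h_1^n+\int_0^xp^n$, and write $\omega_\Delta=\partial_th_\Delta$. The trapezoidal rule and Lemma~\ref{lem:linf} give
\begin{equation}
\label{eq:close}
|h_\Delta(t^n,x)-h_j^n|\le2M\dx\quad\mbox{on }\Omega_j,\qquad
\norm{\omega_\Delta-w_\Delta}_{\Lp\infty(Q)}\le4M\frac\dx\dt\to0 .
\end{equation}

We say that a bounded sequence $y_\Delta$ in $\Lp2(Q)$ converges \emph{slicewise} to $y\in\Lp2(Q)$ if
\[
\int_\Omega\phi(x)\,y_\Delta(\cdot,x)\dd x\to\int_\Omega\phi(x)\,y(\cdot,x)\dd x\quad\mbox{strongly in }\Lp1(0,T)
\]
for all $\phi\in\Lp2(\Omega)$, or equivalently for $\phi$ in a dense subset. This has two consequences.
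\begin{enumerate}[label={(S\arabic*)}]
\item\label{S1} $\int_0^xy_\Delta\to\int_0^xy$ in $\Lp1(0,T;\Ck0(\overline\Omega))$. Indeed, convergence in $\Lp1(0,T)$ holds for each $x$, and the primitives are bounded in $\Lp2(0,T;\Ck{1/2})$.
\item\label{S2} $\int_Q\theta_\Delta(t)\,\psi\,(y_\Delta-y)\to0$ if $\psi\in\Lp2(Q)$ and $\theta_\Delta$ is bounded in $\Lp\infty(0,T)$. This follows from the density of sums of bounded tensor products.
\end{enumerate}

\subsection{The topography}

\begin{proposition}{\bf(Convergence of the topography)}
\label{prop:top}
Along a subsequence, $h_\Delta\to h$ uniformly on $\overline Q$. Writing $w=\partial_th$, $p=\partial_xh$ and $D=\partial_{xx}h$, we have:
\begin{enumerate}[label={\rm(\alph*)}]
\item for a.e.~$t$, both $p_\Delta(t,\cdot)$ and $\partial_xh_\Delta(t,\cdot)$ converge uniformly to $p(t,\cdot)$;
\item $w_\Delta^\pm\wto w^\pm$ weakly in $\Lp2(Q)$, $D_\Delta^\pm\to D^\pm$ slicewise, and $a_*w^\pm\le D^\pm\le a^*w^\pm$;
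\item $\limsup\int_Q\phi\,w_\Delta D_\Delta\le\int_Q\phi\,wD$ if $0\le\phi\in\Cc1(Q)$, or if $\phi$ is the characteristic function of a compact subset of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functions $h_\Delta$ are $M$-Lipschitz in $x$, $\omega_\Delta$ is bounded in $\Lp2(Q)$, and $h_\Delta(0,\cdot)\to h_o$. Hence they are bounded and equicontinuous, and a subsequence converges uniformly. The functions $\bar h_\Delta$, equal to $h_\Delta(t^n,\cdot)$ on $]t^{n-1},t^n]$, have the same uniform limit, and $\partial_x\bar h_\Delta=p_\Delta$. Thus $w_\Delta\wto w$ and $D_\Delta\wto D$ in $\Lp2(Q)$.

(a) Apply the inequality $\norm{\phi'}_\infty\le2\norm\phi_\infty/\rho+\sqrt\rho\norm{\phi''}_2$, valid for $0<\rho\le1/2$, to $\bar h_\Delta-h$. It gives $p_\Delta\to p$ in $\Lp2(0,T;\Ck0(\overline\Omega))$. The same holds for $\partial_xh_\Delta$, which is bounded and, for $t>\dt$, is a convex combination of $p_\Delta(t)$ and $p_\Delta(t-\dt)$. Extract a subsequence.

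(b) Let $w_\pm$ and $D_\pm$ be weak limits of $w_\Delta^\pm$ and $D_\Delta^\pm$. By~\eqref{eq:aw}, $a_*w_\pm\le D_\pm\le a^*w_\pm$. For $\phi\in\Cc2(\Omega)$, multiply~\eqref{eq:R} by the cell averages of $\phi$ and use the symmetry of $A$. By Lemma~\ref{lem:bv}, the functions $\int_\Omega\phi D_\Delta^\pm\dd x$ are bounded in $\BV(]0,T[)$. So $D^\pm_\Delta\to D_\pm$ slicewise.

Fix a small $\rho>0$ and take $m=\lfloor\rho/\dx\rfloor$. The functions $G_mD_\Delta^-$ are bounded by $C/\rho$. By~\ref{S1}, on $]0,T[\,\times\,]2\rho,1-2\rho[$ they converge strongly in $\Lp2$ to the average of $D_-$ over $[x-\rho,x+\rho]$. Lemma~\ref{lem:inter} yields
\[
\int_0^T\int_{2\rho}^{1-2\rho}w_+(t,x)\,\frac1{2\rho}\int_{x-\rho}^{x+\rho}D_-(t,y)\dd y\dd x\dd t\le C\rho .
\]
Letting $\rho\to0$ we find $w_+D_-=0$ a.e. Hence $w_+w_-=D_+D_-=0$, that is, $w_\pm=w^\pm$ and $D_\pm=D^\pm$.

(c) Let $0\le\phi\in\Cc1(Q)$. On the $n$-th time step, $p_\Delta\partial_x\omega_\Delta=p^n(p^n-p^{n-1})/\dt$. Therefore, for small $\dt$,
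\[
\int_Q\phi\,\omega_\Delta D_\Delta\le-\int_Q\partial_x\phi\,\omega_\Delta p_\Delta-\int_Q\phi\,\frac{p_\Delta^2(t)-p_\Delta^2(t-\dt)}{2\dt}
\ \longrightarrow\ -\int_Q\partial_x\phi\,wp+\frac12\int_Q\partial_t\phi\,p^2 .
\]
The limit equals $\int_Q\phi\,wD$, as one sees by mollifying $h$. By~\eqref{eq:close} we may replace $\omega_\Delta$ with $w_\Delta$. Since $w_\Delta D_\Delta\ge0$, the case of a compact set follows by approximation from above.
\end{proof}

Set $Q_\pm=\{\pm w>0\}$, which is $\{\pm D>0\}$ up to a null set. Non negative functions that converge weakly to zero converge in $\Lp1$. Hence
\begin{equation}
\label{eq:off}
w_\Delta^\pm,\ \omega_\Delta^\pm,\ D_\Delta^\pm\to0\quad\mbox{in }\Lp1(Q\setminus Q_\pm).
\end{equation}
Note also that $D=\partial_xp$ vanishes a.e.~on $\{p=0\}$, so $p\ne0$ a.e.~on $Q_\pm$.

\subsection{Deposition}

For $1/\rho\in\mathbb N$, split $\overline\Omega$ into intervals of length $\rho$. Call $x_\rho$ the midpoint of the interval containing $x$, and let $c^\rho_\Delta(t,x)=c_\Delta(t,x_\rho)$.

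\begin{lemma}{\bf(Regularity of the composition in space)}
\label{lem:space}
We have
\begin{equation}
\label{eq:cpq}
|c_\Delta p_\Delta-q_\Delta|\le2\dx\,|D_\Delta|,
\end{equation}
and
\begin{equation}
\label{eq:crho}
\lim_{\rho\to0}\ \limsup\ \norm{c_\Delta-c_\Delta^\rho}_{\Lp2(Q_+)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega_j$, the derivative of $c_j^np^n-q^n$ is bounded by $2|D_j^n|$. By~\eqref{eq:flux}, this function vanishes at the right end of the cell if $p^n_{j+1/2}\le0$, and at the left end if $p^n_{j-1/2}\ge0$. In the remaining case $p^n$ changes sign, and both $|p^n|$ and $|q^n|$ are at most $\dx|D_j^n|$ on the cell. This proves~\eqref{eq:cpq}.

Let $I$ be the interval containing $x$, and $I'$ the union of the cells that meet $I$. From~\eqref{eq:cpq} at $x$ and at $x_\rho$, and from~\eqref{eq:cont},
\[
|p_\Delta(t,x)|\,|c_\Delta(t,x)-c_\Delta(t,x_\rho)|\le6\int_{I'}|D_\Delta(t,y)|\dd y .
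\]
For small $\dx$, each point lies in at most two of the sets $I'$. Hence $\limsup\int_Q|p|\,|c_\Delta-c^\rho_\Delta|\le12\Lambda T\rho$. Since $p\ne0$ a.e.~on $Q_+$ and $c_\Delta$ is bounded, \eqref{eq:crho} follows.
\end{proof}

\begin{proposition}{\bf(Strong convergence of the positive curvature)}
\label{prop:dep}
$D_\Delta^+\to D^+$ in $\Lp1(Q)$.
\end{proposition}

\begin{proof}
Let $E\subset Q_+$ be a compact set on which $D$ is bounded. Since $D_\Delta^+=a(c_\Delta)w_\Delta^+$,
\[
\int_E\frac{(D_\Delta^+-D)^2}{a(c_\Delta)}=\int_E\big(w_\Delta^+D_\Delta^+-w_\Delta^+D\big)-\int_E\frac{D\,(D_\Delta^+-D)}{a(c_\Delta)} .
\]
The first term on the right has non positive upper limit, by Proposition~\ref{prop:top}. In the second, replace $c_\Delta$ with $c_\Delta^\rho$. The new integral tends to zero, by~\ref{S2} applied on each interval of length $\rho$. By~\eqref{eq:crho}, the upper limit of the error vanishes as $\rho\to0$. So $D_\Delta^+\to D$ in $\Lp2(E)$. Such sets $E$ exhaust $Q_+$ up to a null set, and we conclude by the $\Lp2$ bound and~\eqref{eq:off}.
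\end{proof}

\subsection{Deposition times and erosion times}

Let $H\in\Ck0(\overline Q)\cap\Hs1(Q)$. For a.e.~$x$ the function $H(\cdot,x)$ is absolutely continuous, and the one-dimensional area formula~\cite[Chapter~3]{Leoni} gives
\begin{equation}
\label{eq:area}
\int_\Omega\int_\R\ \sum_{t\colon H(t,x)=z}\Phi(t,x)\dd z\dd x=\int_Q\Phi\,|\partial_tH|
\end{equation}
for all Borel $\Phi\ge0$. In particular, for a.e.~$(x,z)$ the equation $H(t,x)=z$ has finitely many solutions, they lie in $]0,T[$, and $\partial_tH$ exists and is not zero at each of them. We call them \emph{crossings}. Upward and downward crossings alternate.

A downward crossing $t$ is either the first crossing, or it is preceded by the upward crossing
\[
s(t,x)=\max\{s<t\colon H(s,x)=H(t,x)\}.
\]
In the first case original material is eroded. In the second case the material deposited at time $s(t,x)$ is reworked. Accordingly, $\{\partial_tH<0\}$ splits, up to a null set, into two sets $Q^o[H]$ and $Q^r[H]$. On $Y=[0,T]^2\times\overline\Omega$ define the measure $\mu[H]$ by
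\begin{equation}
\label{eq:mu}
\int_Y\Phi\dd\mu[H]=\int_\Omega\int_\R\ \sum_{(s,t)}\Phi(s,t,x)\dd z\dd x ,
\end{equation}
where the sum runs over the pairs formed by an upward crossing $s$ of the level $z$ and by the next crossing $t$. By~\eqref{eq:area}, the marginal of $\mu[H]$ in $(t,x)$ has density $(\partial_tH)^-\mathbf 1_{Q^r[H]}$. Its marginal in $(s,x)$ has density $(\partial_tH)^+\mathbf 1_{Q^d[H]}$, where $Q^d[H]$ is the set of the upward crossings that are followed by another crossing. Outside a $\mu[H]$-null set, each of the pairs $(s,x)$ and $(t,x)$ determines the triple $(s,t,x)$.

We write $\mu,Q^o,Q^r,Q^d$ when $H=h$, and add the subscript $\Delta$ when $H=h_\Delta$. The numbers of crossings are denoted by $\mathcal N(x,z)$ and $\mathcal N_\Delta(x,z)$.

\begin{lemma}{\bf(Convergence of the crossings)}
\label{lem:cross}
$\mathcal N_\Delta\to\mathcal N$ in $\Lp1(\Omega\times\R)$, and $\mu_\Delta\wto\mu$ weakly as measures. Moreover,
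\begin{equation}
\label{eq:sets}
\omega_\Delta^-(\mathbf 1_{Q^r_\Delta}-\mathbf 1_{Q^r}),\quad
\omega_\Delta^-(\mathbf 1_{Q^o_\Delta}-\mathbf 1_{Q^o}),\quad
\omega_\Delta^+(\mathbf 1_{Q^d_\Delta}-\mathbf 1_{Q^d})\ \longrightarrow\ 0\quad\mbox{in }\Lp1(Q).
\end{equation}
\end{lemma}

\begin{proof}
By uniform convergence, every neighbourhood of a crossing of $h$ eventually contains a crossing of $h_\Delta$ with the same orientation. So $\liminf\mathcal N_\Delta\ge\mathcal N$ a.e., and $(\mathcal N-\mathcal N_\Delta)^+\to0$ in $\Lp1$. By~\eqref{eq:area} and Proposition~\ref{prop:top}(b),
\[
\iint\mathcal N_\Delta=\int_Q|\omega_\Delta|\to\int_Q|w|=\iint\mathcal N .
\]
Hence $\mathcal N_\Delta\to\mathcal N$ in $\Lp1$. Every subsequence has a further subsequence along which, for a.e.~$(x,z)$, eventually $\mathcal N_\Delta=\mathcal N$. The ordered list of the crossings of $h_\Delta$ then converges to that of $h$. For continuous $\Phi$, the sums in~\eqref{eq:mu} converge a.e.~and are dominated by $\norm\Phi_{\Lp\infty}\mathcal N_\Delta$. This proves $\mu_\Delta\wto\mu$.

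Taking marginals, $\omega_\Delta^-\mathbf 1_{Q_\Delta^r}\wto w^-\mathbf 1_{Q^r}$ in $\Lp2(Q)$. Also $\omega_\Delta^-\wto w^-$. Thus the non negative functions $\omega_\Delta^-\mathbf 1_{Q^r_\Delta\setminus Q^r}$ and $\omega_\Delta^-\mathbf 1_{Q^r\setminus Q^r_\Delta}$ converge weakly to zero, which is the first limit in~\eqref{eq:sets}. The other two are obtained in the same way.
\end{proof}

Let $\Pi_\Delta$ denote the average in $t$ over each time step. We call a sequence $\Psi_\Delta$ \emph{compatible} if it is bounded in $\Lp\infty(Q)$ and $\Psi_\Delta-\Pi_\Delta\Psi_\Delta\to0$ in $\Lp1(Q)$. For a bounded sequence, it suffices that $\Psi_\Delta-\Psi'_\Delta\to0$ in $\Lp1(Q)$ for some $\Psi'_\Delta$ which is constant in $t$ on each time step. Fixed bounded functions are compatible, and so are sums and products of compatible sequences.

\begin{lemma}{\bf(Representation of the eroded material)}
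\label{lem:rep}
Let $u_o(t,x)=U_o(x,h(t,x))$. For every compatible sequence,
\begin{equation}
\label{eq:rep}
\int_Q\Psi_\Delta\,e_\Delta=\int_Y\Psi_\Delta(t,x)\,c_\Delta(s,x)\dd\mu_\Delta+\int_{Q^o}\Psi_\Delta\,u_o\,w_\Delta^-+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Define $\hat e_\Delta$ as $c_\Delta(s_\Delta(t,x),x)\,\omega^-_\Delta$ on $Q^r_\Delta$, as $U_o(x,h_\Delta)\,\omega_\Delta^-$ on $Q^o_\Delta$, and as zero elsewhere. We first show that
\begin{equation}
\label{eq:ehat}
e_\Delta-\Pi_\Delta\hat e_\Delta\to0\quad\mbox{in }\Lp1(Q).
\end{equation}
Fix $x\in\Omega_j$. We have
\[
\int_{t^{n-1}}^{t^n}e_\Delta(t,x)\dd t=\int_\R\mathbf 1_{\{h_j^n<z<h_j^{n-1}\}}\,U_j^n(z)\dd z .
\]
By~\eqref{eq:col}, $U_j^n(z)=c_j^m$, where $m\in\{1,\dots,n\}$ is the largest index with $h_j^{m-1}\le z$. If there is no such index, then $U_j^n(z)=U_j^0(z)$. The same formula holds for $\hat e_\Delta$, with $h_\Delta(t^m,x)$ in place of $h_j^m$ and $U_o(x,z)$ in place of $U_j^0(z)$.

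Let $Z_\Delta$ be the set of the $(x,z)$ such that $z$ lies between $h_j^m$ and $h_\Delta(t^m,x)$ for some $m$. By~\eqref{eq:close}, its measure is at most $2M(N+1)\dx$, which tends to zero. Outside $Z_\Delta$ the two integrands coincide, except for at most one $n$, where they differ by $U_j^0-U_o$. These differences contribute $o(1)$. The contribution of $Z_\Delta$ is at most $\iint_{Z_\Delta}(\mathcal N_\Delta+\mathcal N'_\Delta)$, where $\mathcal N'_\Delta$ counts the crossings of the sequence $(h_j^n)_n$. By Lemma~\ref{lem:cross}, $\iint_{Z_\Delta}\mathcal N_\Delta\to0$. Since $\mathcal N'_\Delta=\mathcal N_\Delta$ outside $Z_\Delta$, we also have $\iint_{Z_\Delta}(\mathcal N'_\Delta-\mathcal N_\Delta)=\int_Q(|w_\Delta|-|\omega_\Delta|)\to0$. This proves~\eqref{eq:ehat}.

The operator $\Pi_\Delta$ is symmetric and $\hat e_\Delta$ is bounded in $\Lp2(Q)$. Hence $\int_Q\Psi_\Delta e_\Delta=\int_Q\Psi_\Delta\hat e_\Delta+o(1)$. The integral over $Q^r_\Delta$ is the first term on the right of~\eqref{eq:rep}. To treat $Q^o_\Delta$, let $V$ be continuous, with $\norm{U_o-V}_{\Lp1}\le\epsilon$ on a rectangle containing all the graphs of $h_\Delta(t,\cdot)$ and $h(t,\cdot)$. Each level has at most one first crossing, so~\eqref{eq:area} gives
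\[
\int_{Q^o_\Delta}|U_o-V|(x,h_\Delta)\,\omega_\Delta^-\le\epsilon,\qquad
\lim\int_{Q^o_\Delta}|U_o-V|(x,h)\,\omega_\Delta^-=\int_{Q^o}|U_o-V|(x,h)\,w^-\le\epsilon .
\]
As $V(x,h_\Delta)\to V(x,h)$ uniformly, we get $\int_{Q^o_\Delta}|U_o(x,h_\Delta)-u_o|\,\omega^-_\Delta\to0$. Now~\eqref{eq:sets} and~\eqref{eq:close} yield~\eqref{eq:rep}.
\end{proof}

\subsection{Transversality}

The difference between the slope of the eroding surface and that of the eroded layer is
\[
\delta(s,t,x)=p(t,x)-p(s,x),\qquad\delta_\Delta(s,t,x)=\partial_xh_\Delta(t,x)-\partial_xh_\Delta(s,x).
\]

\begin{lemma}{\bf(Transversality)}
\label{lem:trans}
$\delta\ne0$ holds $\mu$-a.e.
\end{lemma}

\begin{proof}
The marginals of $\mu$ in $(s,x)$ and $(t,x)$ are absolutely continuous, and they are carried by $Q_+$ and $Q_-$. So $\mu$-a.e.~$(s,t,x)$ has the following properties:
\begin{itemize}
\item $h(s,\cdot),h(t,\cdot)\in\Hs2(\Omega)$, the point $x$ is a Lebesgue point of $D(s,\cdot)$ and of $D(t,\cdot)$, and $D(s,x)>0>D(t,x)$;
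\item $s=s(t,x)$, and there is a rational $\tau\in\,]0,s[$ with $h(\cdot,x)<h(s,x)$ on $[\tau,s[$.
\end{itemize}
Fix $t$ and $\tau$. Let $X$ be the set of the $x$ such that $(s(t,x),t,x)$ has these properties, with this $\tau$, and $\delta(s(t,x),t,x)=0$. For $x\in X$, the function $h(t,\cdot)-h(s(t,x),\cdot)$ vanishes at $x$ together with its derivative, and its second derivative at $x$ is negative. Therefore
\begin{equation}
\label{eq:below}
h(t,y)<h(s(t,x),y)\qquad\mbox{for all }y\ne x\mbox{ close to }x.
\end{equation}
If such a $y$ belongs to $X$, then $s(t,y)<s(t,x)$. Otherwise $\tau<s(t,x)\le s(t,y)$, whence $h(s(t,x),y)\le h(s(t,y),y)=h(t,y)$, contradicting~\eqref{eq:below}.

Thus every point of $X$ is a strict local maximum point of the restriction of $s(t,\cdot)$ to $X$. A real function on a subset of $\R$ has at most countably many such points, since each is its unique maximum point in some interval with rational ends. So $X$ is countable. Take the union over $\tau$ and apply Fubini's theorem to the marginal of $\mu$ in $(t,x)$.
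\end{proof}

We call \emph{box} a set $B=S\times S'\times I\subset Y$, with $S,S'$ Borel sets and $I$ an interval, such that $h(t,\cdot)\in\Ck1$ for $t\in S\cup S'$ and, for some $\lambda>0$ and all sufficiently fine meshes, $|\delta|\ge\lambda$ and $|\delta_\Delta|\ge\lambda$ on $B$. For $(s,t)\in S\times S'$, each of the equations $h(s,x)=h(t,x)$ and $h_\Delta(s,x)=h_\Delta(t,x)$ then has at most one solution in $I$.

\begin{lemma}{\bf(Covering by boxes)}
\label{lem:box}
For every $\epsilon>0$ there are finitely many disjoint boxes that cover $Y$ up to a set of $\mu$-measure at most $\epsilon$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:top}(a) and Egorov's theorem, there are compact sets $\mathcal T\subset[0,T]$, with complement of arbitrarily small measure, such that $\partial_xh_\Delta\to p$ uniformly on $\mathcal T\times\overline\Omega$. On this set $p$ is continuous. By Lemma~\ref{lem:trans}, we can choose $\mathcal T$ and $\lambda>0$ so that the complement of $Y'=\{s,t\in\mathcal T,\ |\delta|\ge3\lambda\}$ has $\mu$-measure at most $\epsilon$. Split $\mathcal T^2\times\overline\Omega$ by a grid so fine that $\delta$ oscillates by at most $\lambda$ on each piece, and keep the pieces that meet $Y'$.
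\end{proof}

\subsection{Erosion}

We weight $\mu_\Delta$ with the composition of the layer, setting
\[
\nu_\Delta=a(c_\Delta(s,x))\,\mu_\Delta .
\]
Along a subsequence, $\nu_\Delta\wto\nu=\alpha\mu$, with $a_*\le\alpha\le a^*$. The marginal of $\nu_\Delta$ in $(s,x)$ has density $a(c_\Delta)\omega_\Delta^+\mathbf 1_{Q^d_\Delta}$. By~\eqref{eq:close}, \eqref{eq:sets} and Proposition~\ref{prop:dep}, it converges to $D\mathbf 1_{Q^d}$. Since $(s,x)$ determines the triple, $\alpha=D(s,x)/w(s,x)$ holds $\mu$-a.e.

Let $B$ be a box. By Lemma~\ref{lem:A1}, the restrictions of $\nu_\Delta$ and $\nu$ to $B$ have marginals in $(s,t)$ with densities $\kappa_\Delta$ and $\kappa$, and
\begin{equation}
\label{eq:kappa}
\kappa_\Delta(s,t)=\frac{(a(c_\Delta)\omega_\Delta^+)(s,x)\ \omega_\Delta^-(t,x)}{|\delta_\Delta(s,t,x)|},\qquad
\kappa(s,t)=\frac{D^+(s,x)\ w^-(t,x)}{|\delta(s,t,x)|}>0 ,
\end{equation}
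respectively $\mu_\Delta$-a.e.~and $\mu$-a.e.~in $B$. The next proposition is the core of the proof.

\begin{proposition}{\bf(Strong convergence of the kernel)}
\label{prop:kernel}
For every box, $\kappa_\Delta\to\kappa$ in $\Lp1(]0,T[^2)$.
\end{proposition}

\begin{proof}
We use the convergence $\Rightarrow$ of functions along the measures $\mu_\Delta$, defined in the Appendix, and its properties listed in Lemma~\ref{lem:A2}. The marginals of $\mu_\Delta$ in $(s,x)$ and $(t,x)$ are bounded in $\Lp2(Q)$. Since $\mathbf 1_B$ is the product of a function of $(s,x)$ and a function of $(t,x)$, we have $\mathbf 1_B\Rightarrow\mathbf 1_B$. So the restrictions of $\mu_\Delta$ and $\nu_\Delta$ to $B$ converge weakly to those of $\mu$ and $\nu$. In particular
\begin{equation}
\label{eq:mass}
\iint\kappa_\Delta=\nu_\Delta(B)\to\nu(B)=\iint\kappa .
\end{equation}
Set $y_\Delta=\kappa_\Delta/\kappa$, with $y_\Delta=+\infty$ where $\kappa=0$.

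\smallskip\noindent\emph{Step 1: comparison of $y_\Delta$ with the erosion rate.}
If $\kappa_\Delta>a^*m^2/\lambda$, then by~\eqref{eq:kappa} either $\omega_\Delta^+(s,x)>m$ or $\omega^-_\Delta(t,x)>m$. This happens on a set of $\mu_\Delta$-measure at most $\norm{\omega_\Delta}^2_{\Lp2}/m$. Thus the $\kappa_\Delta$ are equi-integrable, and on $B$ Lemma~\ref{lem:A2}(iii) applies to all three pairs of variables. On $B$ we obtain
\[
(a(c_\Delta)\omega_\Delta^+)(s,x)\Rightarrow D^+(s,x),\qquad\delta_\Delta\Rightarrow\delta,\qquad w^-(t,x)\Rightarrow w^-(t,x),\qquad\kappa\Rightarrow\kappa ,
\]
where the first limit comes from Proposition~\ref{prop:dep}. The four limits are $\mu$-a.e.~different from zero. By~\eqref{eq:kappa}, outside sets of vanishing $\mu_\Delta$-measure,
\begin{equation}
\label{eq:y}
y_\Delta=\zeta_\Delta\,\frac{\omega_\Delta^-(t,x)}{w^-(t,x)},\qquad\mbox{with}\quad
\zeta_\Delta=\frac{(a(c_\Delta)\omega_\Delta^+)(s,x)\ w^-(t,x)}{|\delta_\Delta|\,\kappa(s,t)}\Rightarrow1 .
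\end{equation}
Let $E=\{(t,x)\in Q^r\colon(s(t,x),t,x)\in B\}$. Then $\mathbf 1_B=\mathbf 1_E(t,x)$ holds $\mu$-a.e., so $\mathbf 1_B-\mathbf 1_E\Rightarrow0$ on $Y$. Define on $Q$
\[
\Psi_\Delta=\min\{\psi\,w_\Delta^-,3\},\qquad\mbox{where }\psi=1/w^-\mbox{ on }E,\quad\psi=0\mbox{ elsewhere}.
\]
By~\eqref{eq:y} and~\eqref{eq:close},
\begin{equation}
\label{eq:step1}
\int_B\min\{y_\Delta,3\}\dd\nu_\Delta=\int_Y\Psi_\Delta(t,x)\dd\nu_\Delta+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the energy inequality.}
The sequence $\Psi_\Delta$ is compatible. Indeed, $\psi$ is a limit in measure of non negative functions that are constant on the time steps, and $w_\Delta^-$ is constant on the time steps and bounded in $\Lp2$. Apply the linear map $a$ to~\eqref{eq:rep}, recalling that $a(e_\Delta)=D_\Delta^-$ and $E\cap Q^o=\emptyset$. We get
\[
\int_Y\Psi_\Delta\dd\nu_\Delta=\int_E\Psi_\Delta D_\Delta^-+o(1).
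\]
The same argument with $\mathbf 1_E$ in place of $\Psi_\Delta$ gives, in the limit, $\nu(B)=\int_ED^-$.

The functions $\Psi_\Delta D^-_\Delta$ are bounded in $\Lp2(Q)$, and $w^-\Psi_\Delta D_\Delta^-\le w_\Delta D_\Delta$. By Proposition~\ref{prop:top}(c), any of their weak cluster points $\chi$ satisfies $w^-\chi\le wD$ a.e. Hence $\chi\le D^-$ a.e.~on $E$. Together with~\eqref{eq:step1}, this shows
\begin{equation}
\label{eq:step2}
\limsup\int_B\min\{y_\Delta,3\}\dd\nu_\Delta\le\nu(B).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
We have $\int_By_\Delta^{-1}\dd\nu_\Delta=\iint_{\{\kappa_\Delta>0\}}\kappa\le\nu(B)$. Adding~\eqref{eq:step2} and using~\eqref{eq:mass},
\[
\limsup\int_B\Big(\min\{y_\Delta,3\}+\frac1{y_\Delta}-2\Big)\dd\nu_\Delta\le0 .
\]
On $]0,+\infty]$ the function $y\mapsto\min\{y,3\}+1/y-2$ is non negative, and it is bounded away from zero outside every neighbourhood of $1$. So $\nu_\Delta(B\cap\{|y_\Delta-1|>\epsilon\})\to0$ for all $\epsilon>0$, and
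\[
\iint(\kappa_\Delta-\kappa)^+=\int_B\big(1-y_\Delta^{-1}\big)^+\dd\nu_\Delta\to0 .
\]
In view of~\eqref{eq:mass}, the proof is complete.
\end{proof}

Extract a subsequence such that $e_\Delta\wto e$ in $\Lp2(Q;\R^L)$. The components of $e$ are non negative, and they add up to $w^-$.

\begin{proposition}{\bf(Convergence of the eroded material)}
\label{prop:ero}
$e_\Delta\to e$ slicewise.
\end{proposition}

\begin{proof}
Let $\phi\in\Ck0(\overline\Omega)$, and let $\theta_\Delta=\theta_\Delta(t)$ be a compatible sequence that converges weakly$*$ to zero. We claim that
\begin{equation}
\label{eq:claim}
\int_Q\theta_\Delta\,\phi\,e_\Delta\to0 .
\end{equation}
We use~\eqref{eq:rep} with $\Psi_\Delta=\theta_\Delta\phi$, and treat its two terms separately.

For the original material, write~\eqref{eq:rep} for the compatible sequence $\theta_\Delta\phi\,\mathbf 1_{Q^o}u_{o,\ell}/a(u_o)$ and apply $a$. The integral over $Y$ tends to zero by~\eqref{eq:sets}. Hence
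\[
\int_{Q^o}\theta_\Delta\,\phi\,u_{o,\ell}\,w_\Delta^-=\int_{Q^o}\theta_\Delta\,\phi\,\frac{u_{o,\ell}}{a(u_o)}\,D_\Delta^-+o(1).
\]
By~\ref{S2} we may replace $D_\Delta^-$ with $D^-$, and so the right hand side tends to zero.

The term for the reworked material equals
\[
\int_Y\theta_\Delta(t)\,\phi(x)\,Kf(c_\Delta(s,x))\dd\nu_\Delta .
\]
Replace $x$ with $x_\rho$ in the integrand. By~\eqref{eq:crho}, \eqref{eq:off} and the continuity of $\phi$, the upper limit of the error vanishes as $\rho\to0$. Fix $\rho$, take the boxes of Lemma~\ref{lem:box}, and subdivide them so that $x_\rho$ is constant on each. The complement of their union contributes at most $C\epsilon$ in the limit. The contribution of one box is
\[
\phi(x_\rho)\iint\theta_\Delta(t)\,Kf(c_\Delta(s,x_\rho))\,\kappa_\Delta(s,t)\dd s\dd t ,
\]
whose norm is at most
\[
C\norm{\kappa_\Delta-\kappa}_{\Lp1}+C\int_0^T\left|\int_0^T\theta_\Delta(t)\,\kappa(s,t)\dd t\right|\dd s .
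\]
This tends to zero, by Proposition~\ref{prop:kernel} and dominated convergence. Letting $\epsilon\to0$ and then $\rho\to0$ proves~\eqref{eq:claim}.

Now fix $\ell$, and let $\eta_\Delta=\int_\Omega\phi\,e_{\Delta,\ell}\dd x$ and $\eta=\int_\Omega\phi\,e_\ell\dd x$, so that $\eta_\Delta\wto\eta$ in $\Lp2(0,T)$. The functions $\sigma_\Delta=\sgn(\eta_\Delta-\Pi_\Delta\eta)$ are constant on the time steps. From any subsequence we can extract another one along which $\sigma_\Delta\wto\sigma$ weakly$*$. Then~\eqref{eq:claim} applies to $\theta_\Delta=\sigma_\Delta-\sigma$, and
\[
\int_0^T|\eta_\Delta-\eta|=\int_0^T\theta_\Delta\eta_\Delta-\int_0^T\theta_\Delta\eta+\int_0^T\sigma(\eta_\Delta-\eta)+o(1)\to0 .\qedhere
\]
\end{proof}

\section{Existence}
\label{sec:exist}

\subsection{The surface composition}

\begin{proposition}{\bf(Strong convergence of the composition)}
\label{prop:c}
There is $c\in\Lp\infty(Q;\Sx)$ such that, along a subsequence, $c_\Delta\to c$ a.e.~on $\{p\ne0\}$, and $q_\Delta(t,\cdot)\to(cp)(t,\cdot)$ uniformly for a.e.~$t$.
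\end{proposition}

\begin{proof}
By Propositions~\ref{prop:top}, \ref{prop:dep} and~\ref{prop:ero} and by~\ref{S1}, there is a subsequence such that, for a.e.~$t$,
\[
p_\Delta(t)\to p(t)\ \mbox{ and }\ \int_0^xe_\Delta(t)\to\int_0^xe(t)\ \mbox{ uniformly},\qquad D_\Delta^+(t)\to D^+(t)\mbox{ in }\Lp1(\Omega).
\]
For a.e.~$t$ we also have $p(t)\in\Hs1(\Omega)$, and the discrete boundary data converge to $g_i(t)$ and $\tilde c_i(t)$. Fix such a $t$ and drop it from the notation.

The primitives of $|D_\Delta|=2D_\Delta^+-\partial_xp_\Delta$ converge uniformly. Hence the $q_\Delta$, which are bounded by $M$, are equicontinuous, and $c_\Delta p_\Delta-q_\Delta\to0$ uniformly by~\eqref{eq:cpq}. Let $q$ be the uniform limit of a subsequence, which may depend on $t$. Then $q=0$ where $p=0$, while $c_\Delta\to q/p\in\Sx$ where $p\ne0$. Recall that $D^+=0$ a.e.~on $\{p=0\}$. Passing to the limit in~\eqref{eq:cont} and~\eqref{eq:flux}, we find
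\begin{equation}
\label{eq:ode}
\partial_xq=f(q/p)\,D^+-K^{-1}e,\qquad q(i)=\tilde c_i\,g_i\quad\mbox{if $t$ is an inflow time at $i$}.
\end{equation}

We show that two such limits $q=cp$ and $\bar q=\bar cp$ coincide. Let $]x_0,x_1[$ be a connected component of $\{p\ne0\}\cap\Omega$, and set $\Theta=\sum_\ell(\bar q_\ell-q_\ell)^+$. Suppose that $p<0$ on it. Either $p(x_0)=0$, or $x_0=0$ and $t$ is an inflow time. In both cases $\Theta(x_0)=0$. By~\eqref{eq:ode}, a.e.~on the component,
\[
\Theta'=D^+\sum_{\ell\in\mathcal P}\big(f_\ell(\bar c)-f_\ell(c)\big),\qquad\mathcal P=\{\ell\colon\bar c_\ell<c_\ell\}.
\]
The quantity
\[
\sum_{\ell\in\mathcal P}f_\ell(c)=\frac{\sum_{\ell\in\mathcal P}c_\ell/k_\ell}{\sum_{\ell\in\mathcal P}c_\ell/k_\ell+\sum_{\ell\notin\mathcal P}c_\ell/k_\ell}
\]
is non decreasing in $c_\ell$ for $\ell\in\mathcal P$, and non increasing for $\ell\notin\mathcal P$. So $\Theta'\le0$ and $\Theta=0$. If $p>0$ on the component, the same argument gives $\Theta(x_1)=0$ and $\Theta'\ge0$, and again $\Theta=0$. Exchanging $q$ and $\bar q$, we conclude that $q=\bar q$.

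Therefore $q_\Delta(t,\cdot)$ converges with no extraction depending on $t$. Define $c=q/p$ on $\{p\ne0\}$, and let $c$ be a fixed element of $\Sx$ elsewhere.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:conv}}

Discrete solutions exist by Lemma~\ref{lem:solv}. We check that the limit obtained above satisfies Definition~\ref{def:sol}. Condition~(i) follows from Proposition~\ref{prop:top}.

Set $u=e/w^-$ on $Q_-$ and $u=c$ elsewhere. Then $u$ takes values in $\Sx$ and~(iii) holds. By Proposition~\ref{prop:c}, $c_\Delta\to c$ a.e.~on $Q_+$. Using also~\eqref{eq:off},
\begin{equation}
\label{eq:uw}
u_\Delta w_\Delta=c_\Delta w_\Delta^+-e_\Delta\ \wto\ c\,w^+-e=u\,w\qquad\mbox{in }\Lp2(Q;\R^L).
\end{equation}
Together with~\eqref{eq:cont} and the boundary condition in~\eqref{eq:ode}, this gives~(ii).

It remains to construct $v$. On $]t^{n-1},t^n]\times\Omega_j$ define
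\[
\hat h_\Delta(t,x)=h_j^{n-1}+(t-t^{n-1})\,w_j^n,\qquad U_\Delta(t,x,z)=U_j^n(z)\,\mathbf 1_{\{z<\hat h_\Delta(t,x)\}} .
\]
Then $\hat h_\Delta\to h$ uniformly. Along a subsequence $U_\Delta\wto U$ weakly$*$, with $U\in\Sx$ a.e.~on $\{z<h\}$ and $U=0$ a.e.~on $\{z>h\}$. Let $\psi\in\Cc1([0,T[\,\times\Omega\times\R)$. By~\eqref{eq:col}, the map $t\mapsto\int_\R U_\Delta\psi\dd z$ is continuous across the times $t^n$. On the $n$-th step, its derivative is
\[
\int_\R U_\Delta\,\partial_t\psi\dd z+U_j^n(\hat h_\Delta)\,w_j^n\,\psi(t,x,\hat h_\Delta).
\]
The average of $U_j^n(\hat h_\Delta)w_j^n$ over the step is $u_j^nw_j^n$, and the oscillation of $\psi(t,x,\hat h_\Delta)$ over a step tends to zero uniformly. Integrating over $Q$ and using~\eqref{eq:uw}, we obtain
\begin{equation}
\label{eq:U}
\int_Q\int_\R U\,\partial_t\psi+\int_\Omega\int_{-\infty}^{h_o(x)}U_o\,\psi(0,x,z)+\int_Qu\,w\,\psi(t,x,h)=0 .
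\end{equation}
Take smooth functions $h^\epsilon$ with $h^\epsilon\to h$ uniformly and $\partial_th^\epsilon\to w$ in $\Lp2(Q)$. Choose $\psi(t,x,z)=\phi(t,x,h^\epsilon-z)$ in~\eqref{eq:U} and let $\epsilon\to0$. The change of variable $\xi=h-z$ gives~(iv), with $v(t,x,\xi)=U(t,x,h-\xi)$.

This proves Theorem~\ref{thm:conv}. For Theorem~\ref{thm:main}, choose for instance $J=N^2$ and let $N\to\infty$. The estimates follow from Lemmas~\ref{lem:linf} and~\ref{lem:bv} by lower semicontinuity, and from $a_*|w|\le|D|$. \qed

\begin{remark}
\label{rem:2d}
In two horizontal dimensions, the conservation laws control $c$ only along the lines of steepest descent, so Lemma~\ref{lem:space} has no direct analogue. Moreover, such a line may run along the outcrop of a layer instead of crossing it. Existence for distinct coefficients remains open in that case.
\end{remark}

\appendix
\section{Technical lemmas}

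\begin{lemma}
\label{lem:A1}
Let $H\in\Ck0(\overline Q)\cap\Hs1(Q)$ and $\delta_H(s,t,x)=\partial_xH(t,x)-\partial_xH(s,x)$. Let $B\subset Y$ be a Borel set on which $\delta_H\ne0$. Assume that for each $(s,t)$ there is at most one $x$ with $(s,t,x)\in B$ and $H(s,x)=H(t,x)$. Then, for every bounded Borel function $\alpha\ge0$, the marginal in $(s,t)$ of $\alpha\mathbf 1_B\,\mu[H]$ has a density $\kappa$, and
\[
\kappa(s,t)=\alpha(s,t,x)\,\frac{|\partial_tH(s,x)|\,|\partial_tH(t,x)|}{|\delta_H(s,t,x)|}\qquad\mbox{for $\mu[H]$-a.e.~}(s,t,x)\in B .
\]
\end{lemma}

\begin{proof}
A Sobolev function and its gradient coincide with a $\Ck1$ function and its gradient outside a set of arbitrarily small measure~\cite[Section~6.6]{EG}. So, up to a null set, $Q$ is a disjoint union of Borel sets $E_i$, $i\in\mathbb N$, on which $H=H_i$ and $\nabla H=\nabla H_i$, with $H_i\in\Ck1(\R^2)$. The marginals of $\mu[H]$ in $(s,x)$ and $(t,x)$ are absolutely continuous. Hence $\mu[H]$-a.e.~point of $B$ satisfies $(s,x)\in E_i$ and $(t,x)\in E_j$ for some $i,j$. It lies on the surface $H_i(s,x)-H_j(t,x)=0$, and the three partial derivatives of the left hand side do not vanish there.

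Near that point the surface is a $\Ck1$ graph over the $(t,x)$ plane and over the $(s,t)$ plane. At the points under consideration, the resulting diffeomorphism $(t,x)\mapsto(s,t)$ has Jacobian $|\partial s/\partial x|=|\delta_H|/|\partial_tH(s,x)|$. Split $B$, up to a $\mu[H]$-null set, into countably many disjoint Borel pieces of this kind. In the coordinates $(t,x)$, the measure $\mu[H]$ is $|\partial_tH(t,x)|\dd t\dd x$ on $Q^r[H]$. The change of variables gives the formula on each piece. By assumption, the pieces have disjoint projections on the $(s,t)$ plane.
\end{proof}

Let $\mu_\Delta\wto\mu$ be finite non negative measures on $Y$, and let $F_\Delta$, $F$ be Borel functions with values in $\R^k$. We write $F_\Delta\Rightarrow F$ if for every $\epsilon>0$ there is $\Phi\in\Ck0(Y;\R^k)$ with
\[
\mu\{|F-\Phi|>\epsilon\}\le\epsilon,\qquad\limsup\mu_\Delta\{|F_\Delta-\Phi|>\epsilon\}\le\epsilon .
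\]
This is a version in measure of the strong convergence of measure-function pairs of Hutchinson~\cite{Hutchinson}. It can be checked componentwise, and it is not affected by changing $F$ on a $\mu$-null set.

\begin{lemma}
\label{lem:A2}
The following properties hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $F_\Delta\Rightarrow F$ and the Borel map $\Gamma$ is continuous on an open set that contains $\mu$-a.e.~value of $F$, then $\Gamma(F_\Delta)\Rightarrow\Gamma(F)$. If $F_\Delta\Rightarrow0$, then $\mu_\Delta\{|F_\Delta|>\epsilon\}\to0$ for all $\epsilon>0$.
\item Let $F_\Delta\Rightarrow F$ be uniformly bounded, and let $0\le\nu_\Delta\le C\mu_\Delta$ with $\nu_\Delta\wto\nu$. Then $F_\Delta\nu_\Delta\wto F\nu$.
\item Assume that the marginals of $\mu_\Delta$ in two of the three variables have equi-integrable densities. If $F_\Delta$ and $F$ depend only on these two variables and $F_\Delta\to F$ in Lebesgue measure, then $F_\Delta\Rightarrow F$.
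\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $O\subset\R^k$ be compact and $r>0$. For $\epsilon<r/3$ and $\Phi$ as in the definition, the set $\{\operatorname{dist}(\Phi,O)\ge r/2\}$ is closed. Weak convergence gives
\[
\limsup\mu_\Delta\{\operatorname{dist}(F_\Delta,O)\ge r\}\le\epsilon+\mu\{\operatorname{dist}(\Phi,O)\ge r/2\}\le2\epsilon+\mu\{F\notin O\}.
\]
With $O=\{0\}$ this is the second assertion. For the first, choose $O$ inside the given open set, with $\mu\{F\notin O\}$ small. The inequality above allows us to replace $\Gamma$ with a uniformly continuous map that agrees with it near $O$. For such a map the assertion follows from the definition.

(ii) After truncation, the functions $\Phi$ are bounded independently of $\epsilon$. Then $\int|F-\Phi|\dd\nu$ and $\limsup\int|F_\Delta-\Phi|\dd\nu_\Delta$ are at most $C\epsilon$, while $\Phi\nu_\Delta\wto\Phi\nu$.

(iii) By Lusin's theorem, $F$ coincides with a continuous function $\Phi$ of the two variables outside a set of arbitrarily small Lebesgue measure. By equi-integrability, sets of small Lebesgue measure have uniformly small measure for the marginals of $\mu_\Delta$ and of $\mu$.
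\end{proof}

\end{document}
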